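\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\prox}{prox}

\title{Optimal Linear Convergence of Adaptive Accelerated Gradient Methods:\\ A Feedback Rule for the Momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang and Yan proved that a class of adaptive accelerated gradient methods without restart or backtracking eventually converges with factor $1-c/\kappa$ on smooth, strongly convex objectives of condition number $\kappa$.
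We show that the same iteration attains the optimal order $1-c/\sqrt\kappa$ when a single norm test decides whether its acceleration sequence advances or pauses.
The bound holds from the first iteration, and $c$ is an absolute constant.
The method uses one function and gradient evaluation per iteration and needs neither curvature parameter.
The guarantee extends to composite objectives and requires only quadratic growth.
The unchanged method also has the optimal rates for general convex objectives and under H\"older growth, with no logarithmic loss.
A lower bound shows that the order $1-c/\kappa$ cannot be improved for AdaNAG-G$_{12}$, AC-FGM, AdaAGM, VC-FG, or CC-FG.
\end{abstract}

\section{Introduction}

We study the problem
\begin{equation}\label{eq:problem}
    \min_{x\in\Hs}\ F(x):=f(x)+h(x)
\end{equation}
on a real Hilbert space $\Hs$, where $f$ is convex with an $L$-Lipschitz gradient and $h$ is proper, closed, and convex.
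The set $X^\star$ of minimizers is assumed nonempty, and $F_\star$ is the optimal value.
The principal case is $h=0$ with a $\mu$-strongly convex $f$.
There, with $\kappa=L/\mu$, the best possible first-order complexity is of order $\sqrt\kappa\log(1/\varepsilon)$, and Nesterov's method attains it when $\mu$ and $L$ are supplied~\cite{nesterov2004}.

Adaptive accelerated methods replace $L$ by the curvature observed between consecutive iterates, and they do not use $\mu$.
Zhang and Yan~\cite{zhangyan} placed several such methods in one three-sequence iteration.
For linearly growing acceleration sequences, their main result is
\begin{equation}\label{eq:zy-rate}
    F(x_k)-F_\star=O\bigl(k^{-2}(1-c/\kappa)^{k-K}\bigr),\qquad k\ge K,
\end{equation}
where $c>0$ and $K$ may depend on the problem and the trajectory.
The dependence on $\kappa$ is that of gradient descent.
We ask whether some coefficient policy for this iteration achieves the optimal dependence, still without curvature parameters, restart, or backtracking.
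The answer is yes.

\subsection{Related work}

\paragraph{Acceleration without line search.}
Malitsky and Mishchenko~\cite{malitsky} selected gradient stepsizes from local curvature and a growth restriction.
AC-FGM~\cite{lilan}, AdaNAG~\cite{suhma}, and AdaAGM~\cite{wangpey} combine this idea with the $O(k^{-2})$ rate.
The linear rates proved for such methods in~\cite{wangpey,zhangyan} have factor $1-O(1/\kappa)$, as do those for fixed-step NAG and FISTA in~\cite{lishiyuan,bao}.
Arjevani and Shamir~\cite{arjevani} showed that oblivious methods, whose coefficients are scheduled in advance, cannot be accelerated without $\mu$.
Adaptive stepsizes fall outside that class.

\paragraph{Restarting and auxiliary subproblems.}
The usual way to obtain the $\sqrt\kappa$ dependence with unknown constants is to combine restarts with backtracking~\cite{nesterov2013,roulet,freefista,lanouyang}.
Jiang, Tang, and Zhang~\cite{jiang} attain the best known complexities under unknown H\"older smoothness and growth by repeated calls to a bundle-level subroutine.
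Kuruzov, Dorofeev, and Gasnikov~\cite{forgetting} obtain acceleration without restarts by minimizing over a subspace at every step.

\paragraph{Momentum adaptation without restarting.}
NAG-free~\cite{nagfree} estimates $\mu$ online, and its accelerated guarantee is local.
A$^2$GD~\cite{xuchen} updates both curvature estimates and invokes a line search when needed.
The closest result is that of Kuruzov, Vyguzov, Dorofeev, and Gasnikov~\cite{elenchus}.
Their proximal method ELENCHUS uses backtracking and, under strong convexity, satisfies a global accelerated bound after a transient of order $\sqrt\kappa\log^2\kappa$.
Under uniform convexity and H\"older smoothness, its complexity is optimal up to logarithms.
For Lipschitz gradients, our results remove the backtracking from the iteration, weaken strong or uniform convexity to a growth condition, and eliminate these logarithms.

\subsection{Contributions and scope}

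\paragraph{An optimal linear rate.}
We introduce the feedback-momentum fast gradient method, FM-FG.
Its acceleration sequence either increases by $1/32$ or stays fixed at each step, and no variable is ever reset.
For $h=0$, it is an instance of the iteration in~\cite{zhangyan}.
Under quadratic growth with modulus $\mu\le L$, and with a secant initial stepsize, Theorem~\ref{thm:main} gives
\[
    F(x_k)-F_\star\le\frac{C\,LR^2}{k^2}\exp\Bigl(-\frac{c\,k}{\sqrt\kappa}\Bigr),\qquad k\ge1.
\]
The constants $C,c>0$ are explicit and absolute.
The radius $R$ is determined by the initial distance to $X^\star$ and the initial stepsize and subgradient.
In the setting of~\cite{zhangyan}, relative accuracy $\varepsilon$ takes $O(\sqrt\kappa\log(\kappa/\varepsilon))$ evaluations with no search at all.
One search for the initial stepsize reduces this to $O(\sqrt\kappa\log(1/\varepsilon))$.

\paragraph{Adaptation to the growth exponent.}
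The same iterates satisfy an $O(k^{-2})$ bound with no growth condition.
They satisfy an $O(k^{-2/(1-2\nu)})$ bound when $\dist(x,X^\star)=O((F(x)-F_\star)^\nu)$ with $0<\nu<1/2$.
These orders are optimal~\cite{nesterov2004,nemnes,roulet}.
A modified curvature estimate extends the analysis to weakly smooth and nonsmooth $f$.

\paragraph{A lower bound for existing policies.}
We give a quadratic on which five policies analyzed in~\cite{zhangyan} have asymptotic factor at least $1-O(1/\kappa)$, despite their adaptive stepsizes.
Improving the order in~\eqref{eq:zy-rate} therefore requires a different policy.

\paragraph{Origin of the techniques.}
The proximal update and curvature estimate are those of Li and Lan~\cite{lilan}, with different parameters, and our one-step estimate follows the pattern of~\cite{lilan,suhma,zhangyan}.
Energies with a position--velocity cross term are standard for heavy-ball methods; see~\cite{heavyball} for quadratic growth.
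Tests against a decaying target appear in~\cite{nesterov2013,lanouyang,elenchus}, a gradually adapted averaging horizon in~\cite{forgetting}, and closed-loop damping in~\cite{attouch}.
What we add is the rule~\eqref{eq:feedback} and its analysis through Lemma~\ref{lem:energy} and Theorem~\ref{thm:barrier}.

Section~\ref{sec:setting} defines the method, and Section~\ref{sec:lyapunov} proves the Lyapunov estimates.
Section~\ref{sec:rates} derives the rates.
Section~\ref{sec:applications} contains two specializations and the lower bound, and Section~\ref{sec:conclusion} discusses limitations.

\section{Problem setting and feedback iteration}\label{sec:setting}

\subsection{Assumptions and notation}

We keep the assumptions stated with~\eqref{eq:problem} and write
\[
    \Delta_k:=F(x_k)-F_\star,\qquad g_k:=\nabla f(x_k),\qquad
    D_f(u,v):=f(u)-f(v)-\ip{\nabla f(v)}{u-v}.
\]
The starting point $x_0$ is given together with a subgradient $\xi_0\in\partial h(x_0)$.
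One can take $\xi_0=0$ if $h$ is zero or an indicator function, and in general one proximal step produces such a pair.
Put
\[
    G:=g_0+\xi_0\in\partial F(x_0),\qquad R_0:=\dist(x_0,X^\star).
\]
We assume $G\ne0$, since otherwise $x_0$ is optimal.

Growth conditions are needed only at the iterates. They take the form
\begin{equation}\label{eq:growth}
    \dist(x_k,X^\star)\le\Gamma\Delta_k^\nu,\qquad k\ge0,
\end{equation}
where $\Gamma>0$, $0\le\nu\le1/2$, and $0^0:=1$.
Quadratic growth with modulus $\mu$ is the case $\nu=1/2$, $\Gamma=\sqrt{2/\mu}$.
It follows from $\mu$-strong convexity but allows multiple minimizers.

\subsection{The three-sequence iteration}

Let $z_0=x_0$. Given stepsizes $s_k>0$ and an acceleration sequence $\tau_k>0$, set $a_k:=s_k\tau_k$ and
\begin{equation}\label{eq:scheme}
    p_{k+1}=\prox_{2a_kh}(z_k-2a_kg_k),\qquad
    z_{k+1}=\frac{z_k+p_{k+1}}2,\qquad
    x_{k+1}=\frac{\tau_{k+1}x_k+p_{k+1}}{1+\tau_{k+1}}.
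\end{equation}
Each $x_k$ is a convex combination of $p_0:=x_0,p_1,\dots,p_k$, so it lies in $\dom h$.
For $h=0$, the update is the unified iteration of~\cite{zhangyan},
\begin{equation}\label{eq:unified}
    y_{k+1}=x_k-\eta_kg_k,\qquad
    z_{k+1}=z_k-\eta_k\alpha_k\theta_kg_k,\qquad
    x_{k+1}=\Bigl(1-\frac1{\theta_{k+1}}\Bigr)y_{k+1}+\frac{z_{k+1}}{\theta_{k+1}},
\end{equation}
with $\theta_k=1+\tau_k$, $\eta_k=a_k/\tau_{k+1}$, and $\alpha_k=\tau_{k+1}/\theta_k$.

\subsection{The feedback rule}

The method maintains a scalar threshold $r_k$. Set
\[
    \tau_0:=9,\qquad r_0:=81s_0\norm G,\qquad \omega_k:=1+\frac1{32\tau_k},
\]
and update
\begin{equation}\label{eq:feedback}
    (\tau_{k+1},r_{k+1})=
    \begin{cases}
        (\omega_k\tau_k,\ \omega_k^3r_k),&\norm{z_k-x_k}>r_k\quad\text{(advance)},\\[1mm]
        (\tau_k,\ \omega_k^{-3}r_k),&\norm{z_k-x_k}\le r_k\quad\text{(pause)}.
    \end{cases}
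\end{equation}
An advance increases $\tau_k$ by $1/32$. Since $\tau_k\ge9$, we have
\begin{equation}\label{eq:omega}
    \omega_k^3\le1+\frac1{10\tau_k}\le\frac{91}{90},\qquad
    \log\omega_k\ge1-\frac1{\omega_k}\ge\frac1{33\tau_k}.
\end{equation}

\subsection{Local curvature and stepsizes}

For $k\ge1$, let
\[
    L_k:=\frac{\norm{g_k-g_{k-1}}^2}{2D_f(x_{k-1},x_k)},
\]
with $L_k:=0$ if $g_k=g_{k-1}$.
The standard inequality $\norm{\nabla f(u)-\nabla f(v)}^2\le2LD_f(u,v)$ gives $0\le L_k\le L$.

\begin{assumption}[Stepsize conditions]\label{ass:step}
The iterates follow~\eqref{eq:scheme} and~\eqref{eq:feedback}, and there is $\bar L>0$ such that, for every $k\ge0$,
\[
    s_{k+1}\le\omega_ks_k,\qquad s_{k+1}L_{k+1}\le\frac14,\qquad s_k\ge\frac1{4\bar L}.
\]
\end{assumption}

One iteration of FM-FG applies~\eqref{eq:feedback}, then~\eqref{eq:scheme}, evaluates $f$ and $\nabla f$ at $x_{k+1}$, and sets
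\begin{equation}\label{eq:stepsize}
    s_{k+1}=\min\Bigl\{\omega_ks_k,\ \frac1{4L_{k+1}}\Bigr\},\qquad \frac10:=+\infty.
\end{equation}
By induction, Assumption~\ref{ass:step} holds with $\bar L=\max\{1/(4s_0),\sup_{k\ge1}L_k\}$ and with any larger number.
In particular, we may take $\bar L=L$ if $s_0=1/(4L_0)$, where $L_0$ is any positive secant quotient $\norm{\nabla f(u)-\nabla f(v)}/\norm{u-v}$.
A constant stepsize $s\le1/(4L)$ also satisfies the assumption, with $\bar L=1/(4s)$.

\section{Lyapunov estimates}\label{sec:lyapunov}

Assumption~\ref{ass:step} is in force throughout this section. Define
\[
    d_k:=z_k-z_{k+1},\qquad v_k:=z_k-x_k,\qquad w_k:=z_{k+1}-x_k=v_k-d_k,
\]
and put $C_k:=s_k\tau_k^2=a_k\tau_k$ and $P_k:=C_k\Delta_k$.
The energies before and after step $k$ are
\begin{align*}
    E_k&:=C_k\Delta_{k-1}+\tfrac14\norm{d_{k-1}}^2+\tfrac12\norm{v_k}^2\quad(k\ge1),
    &E_0&:=C_0\Delta_0+a_0^2\norm G^2,\\
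    E_k^+&:=P_k+\tfrac13\norm{d_k}^2+\tfrac12\norm{w_k}^2\quad(k\ge0).
\end{align*}
The bounds $s_k\ge1/(4\bar L)$, $s_{k+1}\le\omega_ks_k$, and $\tau_{k+1}\le\omega_k\tau_k$ give
\begin{equation}\label{eq:P}
    \frac{\tau_k^2\Delta_k}{4\bar L}\le P_k\le C_k\Delta_k,\qquad
    C_{k+1}\Delta_k\le\omega_k^3P_k.
\end{equation}
After Lemma~\ref{lem:onestep}, we use no other property of $P_k$. This will permit a different choice in Section~\ref{sec:weak}.
Since $\Delta_0\le\norm GR_0$, the initialization gives
\begin{equation}\label{eq:init}
    C_0\Delta_0\le r_0R_0,\qquad a_0^2\norm G^2=r_0^2/81.
\end{equation}

\subsection{The one-step estimate}

\begin{lemma}[One-step estimate]\label{lem:onestep}
For every $k\ge0$ and $u\in\dom h$,
\begin{equation}\label{eq:onestep}
    E_k^++a_k\bigl(F(x_k)-F(u)\bigr)\le E_k+\ip{d_k}{x_k-u}.
\end{equation}
\end{lemma}

\begin{proof}
We have $p_{k+1}=z_k-2d_k$, so proximal optimality gives $\xi_{k+1}:=d_k/a_k-g_k\in\partial h(p_{k+1})$.
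By convexity,
\begin{align*}
    f(u)&\ge f(x_k)+\ip{g_k}{u-x_k},\\
    h(u)&\ge h(p_k)+\ip{\xi_k}{p_{k+1}-p_k}+\ip{\xi_{k+1}}{u-p_{k+1}}.
\end{align*}
Add these inequalities and put $\ell_k:=f(x_k)+\ip{g_k}{p_k-x_k}+h(p_k)$. This yields
\begin{align}
    a_k\bigl(\ell_k-F(u)\bigr)
    &\le\ip{d_k}{p_{k+1}-u}+a_k\ip{g_k+\xi_k}{p_k-p_{k+1}}\nonumber\\
    &=\ip{d_k}{x_k-u}+\tfrac12\norm{v_k}^2-\tfrac12\norm{w_k}^2-\tfrac32\norm{d_k}^2
      +a_k\ip{g_k+\xi_k}{p_k-p_{k+1}}.\label{eq:three-point}
\end{align}
For $k=0$, we have $\ell_0=F(x_0)$ and $v_0=0$.
The last term is $2a_0\ip G{d_0}\le a_0^2\norm G^2+\norm{d_0}^2$, and~\eqref{eq:onestep} follows.

Let $k\ge1$. The condition $s_kL_k\le1/4$ implies
\begin{equation}\label{eq:curvature}
    C_kD_f(x_{k-1},x_k)\ge2a_k^2\norm{g_k-g_{k-1}}^2.
\end{equation}
Moreover, $p_k-x_k=\tau_k(x_k-x_{k-1})$, and convexity gives $h(p_k)\ge(1+\tau_k)h(x_k)-\tau_kh(x_{k-1})$. Hence
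\begin{equation}\label{eq:ell}
    a_k\ell_k\ge a_kF(x_k)+C_k(\Delta_k-\Delta_{k-1})+C_kD_f(x_{k-1},x_k).
\end{equation}
Put $\rho:=a_k/a_{k-1}$, so that $0<\rho\le\omega_{k-1}^2<7/6$.
We have $g_k+\xi_k=g_k-g_{k-1}+d_{k-1}/a_{k-1}$ and $p_k-p_{k+1}=2d_k-d_{k-1}$.
Using~\eqref{eq:curvature} and Young's inequality twice, we obtain
\begin{align*}
    &a_k\ip{g_k+\xi_k}{p_k-p_{k+1}}-C_kD_f(x_{k-1},x_k)-\tfrac32\norm{d_k}^2\\
    &\qquad\le\tfrac18\norm{2d_k-d_{k-1}}^2+\rho\ip{d_{k-1}}{2d_k-d_{k-1}}-\tfrac32\norm{d_k}^2\\
    &\qquad=-\norm{d_k}^2+2\bigl(\rho-\tfrac14\bigr)\ip{d_k}{d_{k-1}}+\bigl(\tfrac18-\rho\bigr)\norm{d_{k-1}}^2\\
    &\qquad\le-\tfrac13\norm{d_k}^2+\bigl(\tfrac32\rho^2-\tfrac74\rho+\tfrac7{32}\bigr)\norm{d_{k-1}}^2.
\end{align*}
The last coefficient is at most $7/32<1/4$ because $0<\rho<7/6$.
Combining this bound with~\eqref{eq:three-point} and~\eqref{eq:ell} proves~\eqref{eq:onestep}.
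\end{proof}

\begin{lemma}[Bounded iterates]\label{lem:bounded}
Let $u_0$ be the projection of $x_0$ onto $X^\star$, and put $R:=2(R_0+r_0)$.
Then $\norm{x_k-u_0}\le R$ for every $k\ge0$.
\end{lemma}

\begin{proof}
Let $V_k:=E_k-\frac12\norm{v_k}^2+\frac12\norm{z_k-u_0}^2$.
At $u=u_0$, inequality~\eqref{eq:onestep} is equivalent to
\[
    P_k+a_k\Delta_k+\tfrac13\norm{d_k}^2+\tfrac12\norm{z_{k+1}-u_0}^2\le V_k.
\]
By~\eqref{eq:omega} and~\eqref{eq:P}, $C_{k+1}\Delta_k\le(1+1/\tau_k)P_k\le P_k+a_k\Delta_k$.
Thus $V_{k+1}\le V_k$, while~\eqref{eq:init} gives $V_0\le(R_0+r_0)^2/2$.
By the Cauchy--Schwarz inequality,
\[
    \norm{p_{k+1}-u_0}\le\norm{z_{k+1}-u_0}+\norm{d_k}\le\sqrt{6V_{k+1}}\le R.
\]
Taking convex combinations proves the claim.
\end{proof}

\subsection{Energy growth and a mixed energy}

For $u\in X^\star$, define
\[
    Y_k(u):=2E_k+\ip{v_k}{x_k-u},\qquad t_k:=\frac1{1+\tau_{k+1}}\le\frac1{10}.
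\]
The next lemma shows that $E_k$ can grow only slowly.
It also bounds $Y_k(u)$ by a moving average of $\frac43E_k$, simultaneously for all minimizers.
Since $\frac43<2$, the energy must lie below its own moving average whenever $v_k$ is small.
This is the event detected by~\eqref{eq:feedback}.

\begin{lemma}[Energy recursions]\label{lem:energy}
For every $k\ge0$ and $u\in X^\star$,
\begin{gather}
    P_k\le E_k^+\le E_k,\qquad E_{k+1}\le\omega_k^3E_k,\label{eq:E-growth}\\
    Y_{k+1}(u)\le(1-t_k)Y_k(u)+\tfrac43t_kE_k.\label{eq:Y}
\end{gather}
\end{lemma}

\begin{proof}
Write $t=t_k$ and $m=p_{k+1}-x_k=w_k-d_k$. Then $x_{k+1}=x_k+tm$ and
\begin{equation}\label{eq:v}
    v_{k+1}=w_k-tm=(1-t)w_k+td_k=(1-t)v_k-(1-2t)d_k.
\end{equation}

\emph{Energy growth.}
Taking $u=x_k$ in~\eqref{eq:onestep} gives $E_k^+\le E_k$.
By~\eqref{eq:P}, \eqref{eq:v}, and convexity of the squared norm,
\[
    E_{k+1}\le\omega_k^3P_k+\bigl(\tfrac14+\tfrac t2\bigr)\norm{d_k}^2+\tfrac12\norm{w_k}^2\le\omega_k^3E_k^+.
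\]

\emph{The mixed energy.}
Let $u\in X^\star$. From~\eqref{eq:v},
\[
    \ip{v_{k+1}}{x_{k+1}-u}=(1-t)\ip{v_k}{x_k-u}-(1-2t)\ip{d_k}{x_k-u}+t\ip{v_{k+1}}m.
\]
By~\eqref{eq:onestep} and~\eqref{eq:P}, $-\ip{d_k}{x_k-u}\le E_k-E_k^+-P_k/\tau_k$.
Hence the quantity $S:=Y_{k+1}(u)-(1-t)Y_k(u)-\frac43tE_k$ satisfies
\begin{align*}
    S&\le2E_{k+1}-\bigl(1+\tfrac43t\bigr)E_k-(1-2t)\bigl(E_k^++P_k/\tau_k\bigr)+t\ip{v_{k+1}}m\\
     &\le2E_{k+1}-\bigl(2-\tfrac23t\bigr)E_k^+-(1-2t)P_k/\tau_k+t\ip{v_{k+1}}m,
\end{align*}
where the second step uses $E_k\ge E_k^+$. Again by~\eqref{eq:v},
\[
    \norm{v_{k+1}}^2+t\ip{v_{k+1}}m=\ip{v_{k+1}}{w_k}
    \le\bigl(1-\tfrac t2\bigr)\norm{w_k}^2+\tfrac t2\norm{d_k}^2.
\]
Expanding the two energies and using~\eqref{eq:P} now gives
\[
    S\le\Bigl[2\tau_k(\omega_k^3-1)+\tfrac23t(\tau_k+3)-1\Bigr]\frac{P_k}{\tau_k}
       -\Bigl(\frac16-\frac{13t}{18}\Bigr)\norm{d_k}^2-\frac t6\norm{w_k}^2.
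\]
Here $2\tau_k(\omega_k^3-1)\le1/5$ by~\eqref{eq:omega}, and $t(\tau_k+3)\le(\tau_k+3)/(\tau_k+1)\le6/5$.
The bracket is therefore nonpositive. Since $t\le1/10$, we conclude that $S\le0$.
\end{proof}

\section{Optimal convergence without restart or backtracking}\label{sec:rates}

\subsection{Bounds on the error and the acceleration sequence}

We first show that the threshold $r_k$ controls the error at every iteration.
The same estimate prevents the rule from increasing $\tau_k$ too far.

\begin{theorem}[Error and momentum bounds]\label{thm:barrier}
Let Assumption~\ref{ass:step} hold. Suppose that $0\le\nu\le1/2$, $\Lambda\ge r_0^{1-2\nu}$, and
\begin{equation}\label{eq:growth-normalized}
    \dist(x_k,X^\star)\le\Lambda(\Delta_k/\bar L)^\nu,\qquad k\ge0.
\end{equation}
Define
\[
    \beta_k:=\Bigl(\frac{16\Lambda r_k}{\tau_k^2}\Bigr)^{1/(1-\nu)},\qquad B_k:=\frac{\tau_k^2\beta_k}4.
\]
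Then, for every $k\ge0$,
\begin{equation}\label{eq:barrier}
    E_k\le B_k,\qquad \Delta_k\le\bar L\beta_k,\qquad \tau_k\beta_k^{1/2-\nu}\le12\Lambda.
\end{equation}
\end{theorem}

\begin{proof}
By~\eqref{eq:feedback},
\begin{equation}\label{eq:beta-update}
    \beta_{k+1}=\omega_k^{1/(1-\nu)}\beta_k\ \text{ at an advance},\qquad
    \beta_{k+1}=\omega_k^{-3/(1-\nu)}\beta_k\ \text{ at a pause}.
\end{equation}
Also $\Lambda r_k\beta_k^\nu=B_k/4$. Therefore~\eqref{eq:P}, \eqref{eq:E-growth}, and~\eqref{eq:growth-normalized} give
\begin{equation}\label{eq:implications}
    E_k\le B_k\quad\Longrightarrow\quad\Delta_k\le\bar L\beta_k
    \quad\Longrightarrow\quad r_k\dist(x_k,X^\star)\le B_k/4.
\end{equation}
We prove by induction that
\begin{equation}\label{eq:induction}
    E_k\le B_k\qquad\text{and}\qquad Y_k(u)\le\tfrac43B_k\quad\text{for all }u\in X^\star.
\end{equation}

\emph{Initialization.}
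By~\eqref{eq:P}, \eqref{eq:init}, and~\eqref{eq:growth-normalized},
\[
    \frac{\tau_0^2\Delta_0}{4\bar L}\le C_0\Delta_0\le r_0R_0\le\Lambda r_0(\Delta_0/\bar L)^\nu.
\]
Thus $\Delta_0\le\bar L\beta_0$, and~\eqref{eq:implications} gives $C_0\Delta_0\le r_0R_0\le B_0/4$.
Since $\Lambda r_0\ge r_0^{2-2\nu}$, we also have $\beta_0\ge(16/81)^2r_0^2$, so $B_0\ge64r_0^2/81=64a_0^2\norm G^2$.
Hence $E_0\le\frac23B_0$. As $Y_0(u)=2E_0$, this proves~\eqref{eq:induction} for $k=0$.

\emph{An advance.}
Suppose that~\eqref{eq:induction} holds at $k$ and that step $k$ is an advance.
Then $B_{k+1}\ge\omega_k^3B_k$ by~\eqref{eq:beta-update}.
Lemma~\ref{lem:energy} gives $E_{k+1}\le\omega_k^3B_k\le B_{k+1}$ and $Y_{k+1}(u)\le\frac43B_k\le\frac43B_{k+1}$.

\emph{A pause.}
Suppose instead that step $k$ is a pause. Then $\norm{v_k}\le r_k$.
Taking $u$ to be the projection of $x_k$ onto $X^\star$ and using~\eqref{eq:implications}, we obtain
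\[
    2E_k\le Y_k(u)+r_k\dist(x_k,X^\star)\le\tfrac43B_k+\tfrac14B_k,
    \qquad\text{so}\qquad E_k\le\tfrac{19}{24}B_k.
\]
Since $\tau_{k+1}=\tau_k\ge9$, we have $1/\tau_k\le\frac{10}9t_k$. Consequently,
\[
    B_{k+1}\ge\omega_k^{-6}B_k\ge\Bigl(1-\frac3{16\tau_k}\Bigr)B_k\ge\Bigl(1-\frac5{24}t_k\Bigr)B_k.
\]
Lemma~\ref{lem:energy} and~\eqref{eq:omega} now give, for every $u\in X^\star$,
\[
    Y_{k+1}(u)\le\tfrac43\bigl(1-t_k+\tfrac{19}{24}t_k\bigr)B_k\le\tfrac43B_{k+1},\qquad
    E_{k+1}\le\tfrac{19}{24}\omega_k^9B_{k+1}\le B_{k+1}.
\]
This completes the induction and proves the first two bounds in~\eqref{eq:barrier}.

\emph{The acceleration sequence.}
Let $\Phi_k:=\tau_k\beta_k^{1/2-\nu}$.
Initially, $\Phi_0\le9(\Lambda r_0)^{(1-2\nu)/(2-2\nu)}\le9\Lambda$.
A pause does not increase $\Phi_k$. At an advance,
\[
    \Bigl(\frac{\tau_k^2\beta_k^{1-\nu}}{16\Lambda}\Bigr)^2=r_k^2<\norm{v_k}^2\le2E_k\le\frac{\tau_k^2\beta_k}2,
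\]
which means that $\Phi_k^2<128\Lambda^2$.
Then~\eqref{eq:beta-update} and~\eqref{eq:omega} give $\Phi_{k+1}^2\le\omega_k^3\Phi_k^2<144\Lambda^2$.
\end{proof}

\subsection{Explicit convergence rates}

The algorithm does not depend on $\nu$ or $\Lambda$, so Theorem~\ref{thm:barrier} can be applied to one trajectory with several choices of these parameters.

\begin{theorem}[Optimal rates]\label{thm:main}
Let Assumption~\ref{ass:step} hold, as it does for FM-FG, and let $R=2(R_0+r_0)$.
The following bounds hold for every $k\ge1$.

\smallskip\noindent\textnormal{(i) No growth condition.}
We have $\Delta_k\le\bar L(800R/k)^2$.

\smallskip\noindent\textnormal{(ii) H\"older growth.}
If~\eqref{eq:growth} holds with $\nu<1/2$, then, with $\Lambda:=\max\{\Gamma\bar L^\nu,r_0^{1-2\nu}\}$,
\[
    \Delta_k\le\bar L\Bigl(\frac{800\Lambda}{(1-2\nu)k}\Bigr)^{2/(1-2\nu)}.
\]

\smallskip\noindent\textnormal{(iii) Quadratic growth.}
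If $\Delta_j\ge\frac\mu2\dist(x_j,X^\star)^2$ for all $j\ge0$, then, with $\kappa:=\max\{1,\bar L/\mu\}$,
\begin{equation}\label{eq:main-rate}
    \tau_k\le17\sqrt\kappa,\qquad
    \frac\mu2\dist(x_k,X^\star)^2\le\Delta_k\le\bar L\Bigl(\frac{1600R}k\Bigr)^2\exp\Bigl(-\frac k{1122\sqrt\kappa}\Bigr).
\end{equation}
Moreover, $\limsup_{k\to\infty}\Delta_k^{1/k}\le\exp(-1/(94\sqrt\kappa))$, and $x_k$ converges $R$-linearly to a minimizer.
\end{theorem}

\begin{proof}
Suppose first that Theorem~\ref{thm:barrier} applies with some $\nu<1/2$. Set
\[
    \gamma:=\frac{1-2\nu}{2-2\nu},\qquad M_k:=12\Lambda\beta_k^{\nu-1/2},\qquad
    \Psi_k:=\bigl(\tau_k^{4\gamma}M_k\bigr)^{1/(1+4\gamma)}.
\]
By~\eqref{eq:barrier}, $\tau_k\le\Psi_k\le M_k$, and hence
\begin{equation}\label{eq:Delta-Psi}
    \Delta_k\le\bar L(12\Lambda/\Psi_k)^{2/(1-2\nu)}.
\end{equation}
By~\eqref{eq:beta-update}, an advance multiplies $\tau_k^{4\gamma}$ by $\omega_k^{4\gamma}$ and $M_k$ by $\omega_k^{-\gamma}$.
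A pause leaves $\tau_k$ fixed and multiplies $M_k$ by $\omega_k^{3\gamma}$.
In both cases $\Psi_{k+1}=\omega_k^{3\gamma/(1+4\gamma)}\Psi_k$, where
\[
    \frac{3\gamma}{1+4\gamma}=\frac{3(1-2\nu)}{6-10\nu}\ge\frac{1-2\nu}2.
\]
Using~\eqref{eq:omega} and $\Psi_k\ge\tau_k$, we obtain
\begin{equation}\label{eq:Psi-growth}
    \Psi_{k+1}\ge\Psi_k\exp\Bigl(\frac{1-2\nu}{66\tau_k}\Bigr)\ge\Psi_k+\frac{1-2\nu}{66},
    \qquad\text{so}\qquad\Psi_k\ge9+\frac{(1-2\nu)k}{66}.
\end{equation}

\emph{Parts (i) and (ii).}
Substituting~\eqref{eq:Psi-growth} into~\eqref{eq:Delta-Psi} proves~(ii).
By Lemma~\ref{lem:bounded}, the choice $(\nu,\Lambda)=(0,R)$ is always admissible. This proves~(i).

\emph{Part (iii).}
Theorem~\ref{thm:barrier} with $(\nu,\Lambda)=(1/2,\sqrt{2\kappa})$ gives $\tau_k\le12\sqrt{2\kappa}\le17\sqrt\kappa$.
Now form $\Psi_k$ with $(\nu,\Lambda)=(0,R)$, and let $n=\lfloor k/2\rfloor$. By~\eqref{eq:Psi-growth},
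\[
    \Psi_k\ge\Psi_n\exp\Bigl(\frac{k-n}{1122\sqrt\kappa}\Bigr)\ge\frac k{132}\exp\Bigl(\frac k{2244\sqrt\kappa}\Bigr).
\]
Together with~\eqref{eq:Delta-Psi}, this proves~\eqref{eq:main-rate}.

Since $\tau_k$ is bounded, there are finitely many advances.
Return to $(\nu,\Lambda)=(1/2,\sqrt{2\kappa})$.
After the last advance, each step multiplies $\beta_k$ and $B_k$ by $\omega_k^{-6}\le\exp(-1/(94\sqrt\kappa))$, which gives the asymptotic factor.
Finally,
\[
    \norm{x_{k+1}-x_k}\le t_k(\norm{w_k}+\norm{d_k})\le t_k\sqrt{5E_k^+}\le\sqrt{B_k}.
\]
Thus $x_k$ converges $R$-linearly, and its limit lies in the closed set $X^\star$ by~\eqref{eq:main-rate}.
\end{proof}

\section{Applications and comparison with existing methods}\label{sec:applications}

\subsection{Smooth, strongly convex objectives}

In the setting of~\cite{zhangyan}, the radius $R$ can be eliminated from the bound.

\begin{corollary}[Optimal complexity]\label{cor:sc}
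Let $h=0$, let $f$ be $\mu$-strongly convex, and put $\kappa=L/\mu$.
Let $L_0\in[\mu,L]$ be a secant quotient.
There is an absolute constant $C$ such that FM-FG has the following properties for every $\varepsilon\in(0,1)$.

\smallskip\noindent\textnormal{(i)}
If $s_0=1/(4L_0)$, then $\Delta_k\le\varepsilon\Delta_0$ for all $k\ge C\sqrt\kappa\log(2\kappa/\varepsilon)$.

\smallskip\noindent\textnormal{(ii)}
If $s_0$ is obtained by halving $1/(4L_0)$ until $f(x_0-s_0g_0)\le f(x_0)-\frac{s_0}2\norm{g_0}^2$, then at most $1+\log_2\kappa$ trials are made, and $\Delta_k\le\varepsilon\Delta_0$ for all $k\ge C\sqrt\kappa\log(2/\varepsilon)$.
\end{corollary}

\begin{proof}
The test in~(ii) is passed whenever $s_0\le1/L$.
This bounds the number of trials and shows that $s_0\ge1/(4L)$, so we may take $\bar L=L$ in both parts.
In~(i), $s_0\norm{g_0}\le\kappa R_0/4$, and hence $R\le43\kappa R_0$.
In~(ii), $s_0\norm{g_0}^2\le2\Delta_0\le2\norm{g_0}R_0$, and hence $R\le326R_0$.
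Substitute these bounds and $LR_0^2\le2\kappa\Delta_0$ into~\eqref{eq:main-rate}, and use $\kappa/k^2\le1$ for $k\ge\sqrt\kappa$.
\end{proof}

For $\kappa$ bounded away from one, part~(ii) has the order of the classical lower bound~\cite[Section~2.1]{nesterov2004}.

\subsection{Weakly smooth objectives}\label{sec:weak}

In this subsection only, $f:\Hs\to\R$ is convex, $\nabla f$ denotes a selection of its subgradients, and
\begin{equation}\label{eq:holder}
    D_f(u,v)\le\frac H{1+\sigma}\norm{u-v}^{1+\sigma},\qquad u,v\in\Hs,
\end{equation}
for unknown $H>0$ and $\sigma\in[0,1]$.
Following~\cite{nesterov2015,lilan}, we insert a target accuracy $\varepsilon>0$ into the curvature estimate. Replace~\eqref{eq:stepsize} by
\begin{equation}\label{eq:stepsize-weak}
    s_k=\min\Bigl\{s_{k-1},\frac1{4L_k^\varepsilon}\Bigr\},\qquad
    L_k^\varepsilon:=\frac{\norm{g_k-g_{k-1}}^2}{2D_f(x_{k-1},x_k)+\varepsilon/(17\tau_k)}.
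\end{equation}

\begin{corollary}[Unknown smoothness and growth exponents]\label{cor:weak}
Assume~\eqref{eq:holder}, and run~\eqref{eq:scheme}, \eqref{eq:feedback}, and~\eqref{eq:stepsize-weak}.
Suppose that~\eqref{eq:growth} holds before the first index with $\Delta_k\le\varepsilon$; this is automatic for $(\nu,\Gamma)=(0,R)$.
Put $\bar\Gamma:=\max\{\Gamma,r_0^{1-2\nu}(2s_0)^\nu\}$ and
\[
    T:=1+\frac{\bar\Gamma\varepsilon^{\nu-1/2}}{\sqrt{s_0}}
       +\Bigl(\frac{H\bar\Gamma^{1+\sigma}}{\varepsilon^{1-\nu(1+\sigma)}}\Bigr)^{2/(1+3\sigma)}.
\]
If $\nu<1/2$, that first index is at most $c_\nu T$, where $c_\nu$ depends only on $\nu$.
If $\nu=1/2$, it is $O(T\log(1/\varepsilon))$ as $\varepsilon\to0$.
\end{corollary}

\begin{proof}
For $\delta>0$, put $L(\delta):=H^{2/(1+\sigma)}\delta^{-(1-\sigma)/(1+\sigma)}$.
The weighted arithmetic--geometric mean inequality turns~\eqref{eq:holder} into $D_f(u',u)\le\frac12L(\delta)\norm{u'-u}^2+\frac\delta2$.
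Apply this with $u'=u-(\nabla f(u)-\nabla f(v))/L(\delta)$ in
\[
    0\le D_f(u',v)=D_f(u',u)+D_f(u,v)+\ip{\nabla f(u)-\nabla f(v)}{u'-u}.
\]
It gives $\norm{\nabla f(u)-\nabla f(v)}^2\le L(\delta)(2D_f(u,v)+\delta)$, and therefore $L_k^\varepsilon\le L(\varepsilon/(17\tau_k))$.

Suppose that $\Delta_k>\varepsilon$ for $0\le k\le N$, where $N\ge1$.
Under~\eqref{eq:stepsize-weak}, inequality~\eqref{eq:curvature} holds with $a_k\varepsilon/34$ subtracted from its right-hand side.
By~\eqref{eq:omega}, this loss is at most $(1-1/\omega_k)C_k\Delta_k$.
The proof of Lemma~\ref{lem:onestep} thus gives~\eqref{eq:onestep} for $k\le N$, provided that we redefine $P_k:=C_k\Delta_k/\omega_k$.
Since $s_{k+1}\le s_k$, this choice satisfies~\eqref{eq:P} for $k\le N$ with
\[
    \bar L:=\max\bigl\{1/(2s_0),\ 2L(\varepsilon/(17\tau_N))\bigr\}.
\]
The bounds at indices up to $N$ in Lemma~\ref{lem:bounded}, Theorem~\ref{thm:barrier}, and Theorem~\ref{thm:main}(ii) use smoothness and Assumption~\ref{ass:step} only through~\eqref{eq:P} and~\eqref{eq:onestep} at indices $k\le N$.
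They therefore remain valid, and we may take $\Lambda=\bar\Gamma\bar L^\nu\ge r_0^{1-2\nu}$.

If $\nu<1/2$, then $\Delta_N>\varepsilon$ implies $(1-2\nu)N\le800\bar\Gamma\bar L^{1/2}\varepsilon^{\nu-1/2}$.
Substituting the definition of $\bar L$, using $\tau_N\le10N$, and solving for $N$ gives the claim.
If $\nu=1/2$, the bound $\tau_N\le12\bar\Gamma\bar L^{1/2}$ gives $\tau_N=O(T)$ in the same way.
At most $32\tau_N$ of the first $N$ steps are advances.
If $n$ of them are pauses, then~\eqref{eq:beta-update} yields
\[
    \varepsilon<\bar L\beta_N\le\bar L\beta_0\tau_N^2\exp\Bigl(-\frac{6n}{33\tau_N}\Bigr).
\]
Since $\bar L\beta_0\tau_N^2$ is polynomially bounded in $1/\varepsilon$, we have $n=O(T\log(1/\varepsilon))$.
\end{proof}

\subsection{A lower bound for existing policies}

We return to the unified iteration~\eqref{eq:unified}, with $\eta_k,\alpha_k>0$ and $\theta_k\ge1$.
The coefficients may depend on the trajectory in any way. Suppose that, for some $\alpha>0$ and $b\ge0$,
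\begin{equation}\label{eq:schedule}
\begin{gathered}
    \theta_k\to\infty,\qquad\theta_{k+1}/\theta_k\to1,\qquad\alpha_k\to\alpha,\qquad\inf_k\eta_k>0,\\
    \eta_k\le(1+b/k)\eta_{k-1}\quad\text{for all large }k.
\end{gathered}
\end{equation}
These properties are established in~\cite[Section~6 and Appendix]{zhangyan} for the versions of AdaNAG-G$_{12}$, AC-FGM, AdaAGM, VC-FG, and CC-FG studied there.
The values of $\alpha$ and $b$ depend only on the policy, and the verification does not involve the dimension.
We allow a separate first step in order to include the initialization of AC-FGM.

\begin{proposition}[Absence of acceleration]\label{prop:lower}
Let $0<\mu<L$ and $\kappa=L/\mu$.
On the space of square-integrable functions on $[\mu,L]$, let $h=0$, $f(x)=\frac12\int_\mu^L\lambda x(\lambda)^2\,d\lambda$, and $x_0\equiv1$.
Suppose that $x_1=x_0-cg_0$ and $z_1=x_0-c'g_0$ for scalars $c>0$ and $c'$, that~\eqref{eq:unified} holds for $k\ge1$, and that~\eqref{eq:schedule} is satisfied. If
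\[
    \bar q:=\frac{9e^b}{\kappa-1}<\frac{4\alpha}{(1+\alpha)^2},
\]
then $\limsup_{k\to\infty}\Delta_k^{1/k}\ge1-\bar q$.
\end{proposition}

\begin{proof}
We may assume that $\{x_k\}$ is bounded, since otherwise the upper limit is at least one.
Below, $c_1,\dots,c_4$ are positive constants independent of $k$ and $\lambda$.

\emph{Bound on the stepsizes.}
The gradient of $f$ is multiplication by $\lambda$.
By induction, $x_k$ is a polynomial of degree exactly $k$, and $z_k$ has degree at most $k$.
Indeed, step $k\ge1$ multiplies the leading coefficient of $x_k$ by $-\eta_k(\theta_{k+1}-1+\alpha_k\theta_k)/\theta_{k+1}$.
This factor is nonzero, and its modulus is at least $\eta_k$ for large $k$.
Among monic polynomials of degree $k$, the Legendre polynomial for $[\mu,L]$ has the least norm, and that norm is at least $c_1((L-\mu)/4)^k$.
Also, $1+b/j\le(j/(j-1))^b$, so $\eta_j\ge(j/k)^b\eta_k$ for $k_0\le j\le k$ and a fixed $k_0$.
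Using boundedness of $x_{k+1}$ and $k!/k^k\ge e^{-k}$, we obtain
\[
    \eta_k^{k-k_0+1}e^{-bk}\le\prod_{j=k_0}^k\eta_j\le c_2\Bigl(\frac4{L-\mu}\Bigr)^k.
\]
Hence $\limsup_k\eta_k\le4e^b/(L-\mu)$.
The upward increments of the positive sequence $\eta_j$ are then $O(1/j)$, so
\begin{equation}\label{eq:variation}
    \sum_{j=1}^k|\eta_{j+1}-\eta_j|=O(\log k).
\end{equation}

\emph{The slow components.}
The hypothesis gives $\bar q<1$ and thus $2\mu<L$. Fix $\lambda\in[\mu,2\mu]$.
For all large $k$, the number $q_k:=\lambda\eta_k$ lies in the compact interval $J:=[\mu\inf_j\eta_j,\bar q]$.
For $k\ge2$, iteration~\eqref{eq:unified} evaluated at $\lambda$ reads
\[
    y_{k+1}=(1-q_k)x_k,\qquad
    x_{k+1}-y_{k+1}=\frac{\theta_k-1}{\theta_{k+1}}(x_k-y_k)-\frac{\alpha_k\theta_k-1}{\theta_{k+1}}q_kx_k.
\]
Thus $\zeta_k:=(x_k,x_k-y_k)^\top\in\R^2$ satisfies, uniformly in $\lambda$,
\[
    \zeta_{k+1}=\bigl(A(q_k)+o(1)\bigr)\zeta_k,\qquad
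    A(q):=\begin{pmatrix}1-(1+\alpha)q&1\\-\alpha q&1\end{pmatrix}.
\]
For $\zeta=(u,v)^\top$, define
\[
    Q_q(\zeta):=\det\bigl(A(q)\zeta,\zeta\bigr)=\alpha qu^2-(1+\alpha)quv+v^2.
\]
Since $\det A(q)=1-q$, we have $Q_q(A(q)\zeta)=(1-q)Q_q(\zeta)$.
The bound on $\bar q$ makes $Q_q$ uniformly positive definite for $q\in J$.
In particular, $\log Q_q(\zeta)$ is Lipschitz in $q\in J$, uniformly in $\zeta\ne0$. For large $k$, it follows that
\[
    Q_{q_{k+1}}(\zeta_{k+1})\ge e^{-c_3|\eta_{k+1}-\eta_k|}\bigl(1-\bar q-o(1)\bigr)Q_{q_k}(\zeta_k).
\]
Let $I_k$ be the integral of $Q_{q_k}(\zeta_k)$ over $\lambda\in[\mu,2\mu]$.
It is positive for large $k$ because $x_k$ is a nonzero polynomial.
Integrating the last inequality and using~\eqref{eq:variation} gives $\liminf_kI_k^{1/k}\ge1-\bar q$.
Finally, $y_k=(1-q_{k-1})x_{k-1}$ implies $I_k\le c_4(\Delta_k+\Delta_{k-1})$, which proves the claim.
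\end{proof}

The first $N$ iterations are unchanged when $f$ is restricted to polynomials of degree at most $N+1$.
The proposition therefore also excludes a dimension-free accelerated bound on $\R^d$ for these five policies.
It does not cover AdaNAG-G$_{1/2}$, whose stepsizes may grow faster than~\eqref{eq:schedule} allows.

\section{Conclusion}\label{sec:conclusion}

Pausing the acceleration sequence according to the size of $z_k-x_k$ improves the linear factor of the adaptive three-sequence iteration from $1-c/\kappa$ to the optimal order $1-c/\sqrt\kappa$.
The guarantee holds at every iterate, covers composite objectives with quadratic growth, and is accompanied by the optimal sublinear rates under weaker growth.
Five of the policies analyzed in~\cite{zhangyan} provably lack such a linear rate.

Some limitations remain.
The numerical constants have not been optimized, and we report no experiments.
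Since $\tau_k$ never decreases, the method does not recover a larger local modulus in the way that ELENCHUS does~\cite{elenchus}.
For weakly smooth objectives, Corollary~\ref{cor:weak} needs the target accuracy and loses a logarithm under quadratic growth.
The bundle-level method of~\cite{jiang} has neither drawback, and we do not know whether iteration~\eqref{eq:scheme} can match it in that regime.

\end{document}
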